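\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\FF}{\mathcal{F}}
\newcommand*{\EE}{\mathcal{E}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\thr}{thr}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{Containment orders of ellipses and ellipsoids:\\
the exact dimension threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical result of Dushnik and Miller, a finite poset can be
represented by intervals ordered by inclusion exactly when its dimension
is at most~$2$. For any other family of shapes, one can ask for the
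largest $t$ such that the family represents all finite posets of
dimension~$t$. Alon and Scheinerman bounded this $t$ by the number of
parameters of a shape. Felsner, Fishburn, and Trotter showed that for
disks, and even for balls of any dimension, the answer is only~$2$.

We determine the answer for ellipsoids in $\R^d$, for every~$d$. It
equals $d+1$, while the number of parameters is $d(d+3)/2$. In
particular, there is a finite $4$-dimensional poset that is not the
containment order of ellipses in the plane. Along the way, we prove that
for real symmetric $k\times k$ matrices with the Loewner order the
answer is~$k$, with a $(k+1)$-dimensional grid of side $4(k+1)^4$ as an
obstruction.
\end{abstract}

\section{Introduction}

\heading{Motivation and background. }
Let $\FF$ be a family of sets. A poset $P$ is an \emph{$\FF$-order} if
one can assign a set $E_x\in\FF$ to every $x\in P$ so that $x\le y$ holds
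if and only if $E_x\subseteq E_y$. We call such an assignment a
\emph{representation} of~$P$.

We write $[n]=\{1,2,\ldots,n\}$, and we order the \emph{grid} $[n]^t$
coordinatewise. The \emph{dimension} of a finite poset is the least $t$
such that the poset is isomorphic to a subposet of $[n]^t$ for some~$n$.
For $n\ge2$ the grid $[n]^t$ itself has dimension~$t$.

Dushnik and Miller \cite{DM} showed that the finite posets representable
by intervals are those of dimension at most~$2$. The relation between
dimension and representability by other shapes has been studied
extensively; see the surveys of Urrutia \cite{U} and of Fishburn and
Trotter \cite{FT}. Two negative results stand out.

\begin{theorem}[Alon and Scheinerman \cite{AS}]\label{t:AS}
Suppose that the members of $\FF$ are specified by $k$ real parameters,
and that the inclusion of one member in another is determined by the
signs of finitely many fixed polynomials in their $2k$ parameters. Then
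some finite poset of dimension $k+1$ is not an $\FF$-order.
\end{theorem}

\begin{theorem}[Felsner, Fishburn, and Trotter \cite{FFT}]\label{t:FFT}
For $n$ sufficiently large, the grid $[n]^3$ has no representation by
Euclidean balls, in a space of any dimension.
\end{theorem}

The first theorem is proved by counting sign patterns. The second is
proved by a long Ramsey-theoretic argument. Its planar case had been a
well-known open problem, although Scheinerman and Wierman \cite{SW} had
shown earlier that the infinite poset $\mathbb{Z}^3$ has no
representation by disks.

\heading{The threshold of a family. }
Both theorems are bounds on the following quantity.

\begin{definition}
The \emph{threshold} $\thr(\FF)$ is the largest $t$ such that every
finite poset of dimension at most $t$ is an $\FF$-order.
\end{definition}

For shapes with corners, Theorem~\ref{t:AS} is often tight. Thus
axis-parallel boxes in $\R^d$ have threshold $2d$, and convex $m$-gons
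have threshold $2m$ \cite{SSU,AS}. For disks it is not tight: they have
three parameters and threshold~$2$.

The next family to consider after balls is the family $\EE_d$ of all
(closed, full-dimensional) ellipsoids in~$\R^d$. The best upper bound we
are aware of is the one from Theorem~\ref{t:AS}, namely
$\thr(\EE_d)\le d(d+3)/2$. In the plane it provides a $6$-dimensional
poset that is not an ellipse order, and it leaves the cases of dimensions
$4$ and $5$ open.

\heading{The answer for ellipsoids. }
We show that the threshold is linear in $d$, and we find it exactly.

\begin{theorem}\label{t:main}
For every $d\ge1$ we have $\thr(\EE_d)=d+1$. That is:
\begin{enumerate}
\item[\rm(i)] Every finite poset of dimension at most $d+1$ has a
representation by ellipsoids in~$\R^d$.
\item[\rm(ii)] There exists $N=N(d)$ such that the grid $[N]^{d+2}$ has
no representation by ellipsoids in~$\R^d$.
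\end{enumerate}
In particular, some finite $4$-dimensional poset is not an ellipse order.
\end{theorem}

The substance of the theorem is part~(ii), which is proved in
Sections~\ref{s:cube}--\ref{s:main}. Part~(i) is an easy perturbation
argument, which may well be known, at least for $d=2$. We give it in
Section~\ref{s:constr}.

One step of the proof concerns ellipsoids with a common center or,
equivalently, quadratic forms. For quadratic forms $A,B$ on $\R^k$ we
write $A\preceq B$ if $B-A$ is positive semidefinite; this is the
\emph{Loewner order}. Diagonal forms represent every finite poset of
dimension at most~$k$. The remaining $\binom k2$ parameters turn out not
to increase the threshold.

\begin{theorem}\label{t:loewner}
Let $t\ge2$ and $n\ge 4t^4$. If there are quadratic forms $M_x$ on
$\R^k$, $x\in[n]^t$, such that $M_x\preceq M_y$ holds exactly when
$x\le y$, then $t\le k$.
\end{theorem}

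Binary quadratic forms with the Loewner order represent the same finite
posets as disks do. So for $k=2$, and apart from the bound on $n$, this
is the planar case of Theorem~\ref{t:FFT}.

\heading{On the proof. }
We begin with an averaging lemma about monotone functions on a grid
(Section~\ref{s:cube}). It finds a grid point with $t$ neighbors, one in
each direction, and $t$ measurements, such that the $i$th measurement
changes much more on the way to the $i$th neighbor than on the way to any
other. For quadratic forms on $\R^k$ this forces $t\le k$
(Section~\ref{s:forms}).

An ellipsoid in $\R^d$ is described by a quadratic form on $\R^{d+1}$,
but only up to a positive factor. Inclusion of two ellipsoids becomes a
Loewner inequality only after a rescaling that depends on the pair, and
such rescalings need not be consistent over the grid. This is the main
difficulty. We overcome it by passing to a subgrid on which one of two
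things happens. Either the centers of the ellipsoids can be ignored in
all directions of the grid but one, or the rescalings can be made almost
consistent (Sections~\ref{s:pins} and~\ref{s:main}). The idea of
regularizing a representation of a large grid by the product Ramsey
theorem is that of Felsner, Fishburn, and Trotter~\cite{FFT}.

\section{Finding a good vertex in the grid}\label{s:cube}

For $i\in[t]$ and $s\in[n]$, the \emph{layer} $\Lambda_{i,s}$ is the set
of all $x\in[n]^t$ with $x_i=s$. Every layer has a smallest element, its
\emph{bottom}, and a largest element, its \emph{top}. The bottom of
$\Lambda_{i,s+1}$ is not below the top of $\Lambda_{i,s}$. In our
applications this will be witnessed by a function of the following kind.

\begin{definition}
An \emph{$(i,s)$-separator} is a real function on
$\Lambda_{i,s}\cup\Lambda_{i,s+1}$ that is negative on $\Lambda_{i,s}$,
positive on $\Lambda_{i,s+1}$, and nondecreasing on each of these layers.
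\end{definition}

A \emph{unit cube} is a set $a+\{0,1\}^t$ with $a\in[n-1]^t$. If $x$ is a
vertex of a given unit cube, then $x^j$ denotes the vertex of that cube
that differs from $x$ only in the $j$th coordinate.

\begin{lemma}\label{l:cube}
Let $t\ge2$, $0<\delta<1$, and $n\ge4t^2/\delta$. Suppose that an
$(i,s)$-separator $f_{i,s}$ is given for all $i\in[t]$ and $s\in[n-1]$.
Then there is a unit cube $a+\{0,1\}^t$ with a vertex $x$ such that the
functions $f_i:=f_{i,a_i}$ satisfy
\[
|f_i(x^j)-f_i(x)|\le\delta\,|f_i(x^i)|
\qquad\text{and}\qquad
|f_i(x)|\le2\,|f_i(x^i)|
\]
for all $i,j\in[t]$ with $j\ne i$.
\end{lemma}

\begin{proof}
Fix $i$ and $s$, and index the points of each of the two layers by the
vector $y\in[n]^{t-1}$ of their remaining coordinates. Let $g^+(y)$ and
$-g^-(y)$ be the values of $f_{i,s}$ on $\Lambda_{i,s+1}$ and on
$\Lambda_{i,s}$, respectively. Both $g^+$ and $g^-$ are positive, $g^+$
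is nondecreasing, and $g^-$ is nonincreasing. Hence
\[
\rho:=\frac{g^+}{g^-}
\qquad\text{and}\qquad
\varphi_{i,s}:=\min(\rho,2)-\min(1/\rho,2)
\]
are nondecreasing, and $\varphi_{i,s}$ takes values in $[-2,2]$.

Let $\one$ be the all-ones vector. The set $[n-1]^{t-1}$ splits into at
most $(t-1)(n-1)^{t-2}$ arithmetic progressions with difference~$\one$.
Along each of them, the nonnegative numbers
$\varphi_{i,s}(y+\one)-\varphi_{i,s}(y)$ add up to at most~$4$. So their
average over $y\in[n-1]^{t-1}$ is at most $4(t-1)/(n-1)$.

Now choose $a\in[n-1]^t$ uniformly at random, and let $a_{-i}$ be $a$
with the $i$th coordinate deleted. The expectation of
\[
\sum_{i=1}^t\bigl(\varphi_{i,a_i}(a_{-i}+\one)-\varphi_{i,a_i}(a_{-i})\bigr)
\]
is at most $4t(t-1)/(n-1)\le\delta$. We fix an $a$ for which this sum,
and thus each of its terms, is at most~$\delta$.

It remains to choose $x_i\in\{a_i,a_i+1\}$ for every~$i$. Consider the
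functions $g^\pm$ and $\rho$ belonging to $f_{i,a_i}$ on the cube
$Y:=a_{-i}+\{0,1\}^{t-1}$. Each of $\min(\rho,2)$ and $\min(1/\rho,2)$
varies by at most $\delta$ on~$Y$.

If $\rho(a_{-i})\le1$, then $\rho<2$ on $Y$, and $\rho$ varies by at most
$\delta$ there. For $y\le y'$ in $Y$ we get
\[
0\le g^+(y')-g^+(y)\le\bigl(\rho(y')-\rho(y)\bigr)g^-(y')
\le\delta\min\bigl(g^-(y),g^-(y')\bigr),
\]
and also $g^+\le2g^-$ on~$Y$. In this case we set $x_i:=a_i+1$.

If $\rho(a_{-i})>1$, then $1/\rho<1$ on $Y$, and $1/\rho$ varies by at
most $\delta$ there. For $y\le y'$ in $Y$ we get
\[
0\le g^-(y)-g^-(y')\le\Bigl(\frac1{\rho(y)}-\frac1{\rho(y')}\Bigr)g^+(y)
\le\delta\min\bigl(g^+(y),g^+(y')\bigr),
\]
and also $g^-\le g^+$ on~$Y$. In this case we set $x_i:=a_i$.

For $j\ne i$, the points $x$ and $x^j$ are comparable and lie in the
layer $\Lambda_{i,x_i}$, while $x^i$ is the point corresponding to $x$ in
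the other layer. So in both cases we obtain the claimed inequalities.
\end{proof}

\section{Grids of quadratic forms}\label{s:forms}

We need a version of the usual diagonal dominance argument.

\begin{observation}\label{o:dom}
Let $D_1,\ldots,D_t$ be positive semidefinite forms on $\R^k$, and let
$v_1,\ldots,v_t\in\R^k$. If $D_i(v_i)>0$ and $D_j(v_i)\le D_i(v_i)/t^2$
for all $i$ and all $j\ne i$, then $t\le k$.
\end{observation}

\begin{proof}
Scale the $v_i$ so that $D_i(v_i)=1$. If $t>k$, they are linearly
dependent. Dividing a dependence by a coefficient of the largest absolute
value, we get $v_j=\sum_{i\ne j}\alpha_iv_i$ for some $j$, with all
$|\alpha_i|\le1$. Since $\sqrt{D_j}$ is a seminorm,
$1=\sqrt{D_j(v_j)}\le\sum_{i\ne j}\sqrt{D_j(v_i)}\le(t-1)/t$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loewner}]
Let $y$ be the top of $\Lambda_{i,s}$ and $z$ the bottom of
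$\Lambda_{i,s+1}$. Since $M_z\not\preceq M_y$, there are a vector
$v_{i,s}$ and a number $c_{i,s}$ with
$M_y(v_{i,s})<c_{i,s}<M_z(v_{i,s})$. Then
$f_{i,s}(x):=M_x(v_{i,s})-c_{i,s}$ is an $(i,s)$-separator.

We apply Lemma~\ref{l:cube} with $\delta=1/t^2$, and we put
$v_i:=v_{i,a_i}$ and $D_j:=\pm(M_{x^j}-M_x)$, with the sign that makes
$D_j$ positive semidefinite. The numbers $f_i(x)$ and $f_i(x^i)$ have
opposite signs, and so $D_i(v_i)\ge|f_i(x^i)|>0$. For $j\ne i$ we have
$D_j(v_i)=|f_i(x^j)-f_i(x)|\le|f_i(x^i)|/t^2$. Observation~\ref{o:dom}
gives $t\le k$.
\end{proof}

If all the $c_{i,s}$ are zero, the same argument tolerates small
rescalings of the forms.

\begin{prop}\label{p:approx}
For every $t\ge2$ there is $\eta=\eta(t)>0$ with the following property.
Let $n=8t^4$, and let $H_x$, $x\in[n]^t$, be quadratic forms on $\R^k$
satisfying the next two conditions.
\begin{enumerate}
\item[\rm(a)] If $y$ is obtained from $x$ by increasing one coordinate by
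$1$, then $H_y\succeq\lambda H_x$ for some
$\lambda\in[e^{-\eta},e^{\eta}]$.
\item[\rm(b)] For all $i\in[t]$ and $s\in[n-1]$ there is a vector
$v_{i,s}$ such that $H_x(v_{i,s})$ is negative for $x\in\Lambda_{i,s}$
and positive for $x\in\Lambda_{i,s+1}$.
\end{enumerate}
Then $t\le k$.
\end{prop}

\begin{proof}
We choose $\eta$ so that $\mu:=e^{\eta(tn+1)}-1\le1/(12t^2)$. Writing
$|x|=x_1+\cdots+x_t$, we define
\[
f_{i,s}(x):=\begin{cases}
e^{-\eta|x|}H_x(v_{i,s})&\text{for }x\in\Lambda_{i,s},\\
e^{\eta|x|}H_x(v_{i,s})&\text{for }x\in\Lambda_{i,s+1}.
\end{cases}
\]
By (a) and (b), this is an $(i,s)$-separator. We apply Lemma~\ref{l:cube}
with $\delta=1/(2t^2)$. We put $v_i:=v_{i,a_i}$, and we rescale $v_i$,
together with $f_i$, so that $|f_i(x^i)|=1$. Then $|f_i(x)|\le2$, and
$|f_i(x^j)|\le3$ for $j\ne i$.

Fix $j$, and let $y<y'$ be the two points $x$ and~$x^j$. With $\lambda$
as in (a), the form $D_j:=H_{y'}-\lambda H_y$ is positive semidefinite.
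For every $i$ we have
\[
D_j(v_i)=\theta' f_i(y')-\theta f_i(y)
\qquad\text{for some }\theta,\theta'\in[1-\mu,1+\mu].
\]
For $i=j$ we have $f_j(y')>0>f_j(y)$, and one of these numbers has
absolute value~$1$. Hence $D_j(v_j)\ge1-\mu$. For $i\ne j$ we get
$D_j(v_i)\le\delta+5\mu\le(1-\mu)/t^2$. So Observation~\ref{o:dom}
applies.
\end{proof}

\section{Ellipsoids, multipliers, and pins}\label{s:pins}

\heading{The form of an ellipsoid. }
An ellipsoid $E\subset\R^d$ is determined by its center $c_E$ and by a
positive definite form $M_E$ on $\R^d$. Its support function is
\[
h_E(u):=\max_{z\in E}\,u\cdot z=u\cdot c_E+w_E(u),
\qquad\text{where } w_E(u):=\sqrt{M_E(u)}.
\]
We have $E\subseteq F$ if and only if $h_E\le h_F$. Since
$2w_E(u)=h_E(u)+h_E(-u)$, the inclusion $E\subseteq F$ implies
$M_E\preceq M_F$.

To take the center into account, we use the quadratic form on
$\R^d\times\R$ given by
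\begin{equation}\label{e:G}
G_E(u,b):=M_E(u)-(b-u\cdot c_E)^2
=\bigl(h_E(u)-b\bigr)\bigl(b+h_E(-u)\bigr).
\end{equation}
Thus $G_E(u,b)\ge0$ exactly if $b$ lies in the interval
$\{u\cdot z:z\in E\}$, and $G_E(u,b)>0$ exactly if $b$ lies in its
interior.

We recall the S-lemma of Yakubovich (see \cite{PT}): \emph{if $A$ and $B$
are real quadratic forms, $A$ takes a positive value, and $A(v)\ge0$
implies $B(v)\ge0$, then $B\succeq\lambda A$ for some $\lambda\ge0$.}
Consequently, whenever $E\subseteq F$, there is a $\lambda$ with
\[
G_F\succeq\lambda G_E.
\]
We call every such $\lambda$ a \emph{multiplier} for $(E,F)$. Evaluation
at $(u,b)=(0,1)$ shows that all multipliers are positive.

\heading{Pins. }
In general a pair of ellipsoids has many multipliers. But if the smaller
one comes close to the boundary of the larger one, then the multiplier is
determined up to a constant factor. We use the following notion of
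closeness.

\begin{definition}
Let $p,u\in\R^d$. The pair $(p,u)$ \emph{pins} an ellipsoid $E$ if
$h_E(u)\le u\cdot p+3$, and there is a vector $v$ such that $u\cdot v=1$
and both $p+v$ and $p-v$ lie in~$E$. The \emph{slack function} of $(p,u)$
is the affine function $\ell(z):=4+u\cdot(p-z)$.
\end{definition}

If $(p,u)$ pins $E$, then $p\in E$, and $\ell\ge1$ on~$E$. For positive
quantities $X$ and $Y$, we write $X\asymp Y$ if $X/Y$ and $Y/X$ are
bounded by a constant depending only on~$d$.

\begin{lemma}\label{l:mult}
If $E\subseteq F$ and $(p,u)$ pins both $E$ and $F$, then every
multiplier $\lambda$ for $(E,F)$ satisfies $\lambda\asymp w_F(u)/w_E(u)$.
\end{lemma}

\begin{proof}
Let $b:=u\cdot p$, $\alpha:=h_E(u)-b$, and $\beta:=b+h_E(-u)$. Then
$1\le\alpha\le3$, $\beta\ge1$, and $\alpha+\beta=2w_E(u)$. So
$\beta\asymp w_E(u)$, and \eqref{e:G} gives
\[
G_E(u,b)=\alpha\beta\asymp w_E(u),\qquad
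-G_E(u,b+4)=(4-\alpha)(\beta+4)\asymp w_E(u).
\]
The same holds with $F$ in place of~$E$. The inequality
$G_F\succeq\lambda G_E$ evaluated at $(u,b)$ yields the upper bound on
$\lambda$, and evaluated at $(u,b+4)$ it yields the lower bound.
\end{proof}

Thus a pin tells us how to scale the forms of all ellipsoids it pins: we
should divide $G_E$ by $w_E(u)$. The next lemma compares the scalings
given by two pins. What matters is that their ratio essentially does not
depend on the ellipsoid.

\begin{lemma}\label{l:two}
Let $(p,u)$ and $(p',u')$ both pin $E$, and let $\ell$ and $\ell'$ be
their slack functions. Then
\[
\frac{w_E(u)}{w_E(u')}\asymp\frac{\ell(p')}{\ell'(p)}.
\]
\end{lemma}

\begin{proof}
The statement is invariant under affine transformations, with $u$ and
$u'$ transformed as linear functionals. So we may assume that $E$ is the
unit ball. We claim that
\begin{equation}\label{e:polar}
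\frac{\ell(z)}{w_E(u)}\asymp1-p\cdot z\qquad\text{for all }z\in E.
\end{equation}
This implies the lemma, because both $\ell(p')/w_E(u)$ and
$\ell'(p)/w_E(u')$ are then of the order of $1-p\cdot p'$.

Let $\tau:=1/w_E(u)=1/\|u\|$, and let $q:=\tau u$, which is a unit
vector. Since $1\le h_E(u)-u\cdot p\le3$, we have
$\tau\le1-q\cdot p\le3\tau$. Therefore, for $z\in E$,
\[
\tau\ell(z)=(1-q\cdot z)+4\tau-(1-q\cdot p)\asymp(1-q\cdot z)+\tau.
\]
We will use the identity
\begin{equation}\label{e:id}
2(1-y\cdot z)=\|y-z\|^2+(1-\|y\|^2)+(1-\|z\|^2).
\end{equation}
With $y=q$ and $z=p$, it shows that $\|q-p\|^2\le6\tau$ and
$1-\|p\|^2\le6\tau$.

For a lower bound on $1-\|p\|^2$, let $v$ be as in the definition of a
pin. From $\|p\pm v\|\le1$ we get $1-\|p\|^2\ge\|v\|^2+2|p\cdot v|$. On
the other hand,
\[
\tau=q\cdot v\le|p\cdot v|+\sqrt{6\tau}\,\|v\|
\le|p\cdot v|+\frac\tau2+3\|v\|^2 .
\]
Hence $\tau\le2|p\cdot v|+6\|v\|^2\le6(1-\|p\|^2)$, and so
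$1-\|p\|^2\asymp\tau$. Now we use \eqref{e:id} twice, together with
$\|q-p\|^2\le6\tau$, and we obtain
\[
\tau\ell(z)\asymp\|q-z\|^2+\tau+(1-\|z\|^2)
\asymp\|p-z\|^2+\tau+(1-\|z\|^2)\asymp1-p\cdot z .
\]
This is \eqref{e:polar}.
\end{proof}

\section{A grid with no representation}\label{s:main}

\heading{Passing to subgrids. }
A \emph{subgrid} of side $m$ is a set $A_1\times\cdots\times A_t$ with
$|A_1|=\cdots=|A_t|=m$. We identify it with $[m]^t$ in the
order-preserving way. A representation of a grid restricts to a
representation of each of its subgrids.

We use the \emph{product Ramsey theorem} (see \cite[Sec.~5.1]{GRS}):
\emph{for all positive integers $t,k_1,\ldots,k_t,m$ and every number of
colors there exists $N$ such that, for every coloring of
$\binom{[N]}{k_1}\times\cdots\times\binom{[N]}{k_t}$, there are
$m$-element sets $A_1,\ldots,A_t\subseteq[N]$ for which
$\binom{A_1}{k_1}\times\cdots\times\binom{A_t}{k_t}$ is monochromatic.}
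All our $k_i$ will be $1$ or~$2$.

The first application says that a positive matrix of small rank has a
large submatrix that is of rank one up to a bounded factor. The
determinant estimate in the proof is a crude form of the criterion for
total positivity by Craven and Csordas~\cite{CC}.

\begin{lemma}\label{l:rank}
For all $k$ and $m$ there exists $N$ with the following property. Every
$N\times N$ matrix $L$ with positive entries and of rank at most $k$ has
an $m\times m$ submatrix on which
\[
\frac1{(k+1)!}\le\frac{L_{sr}}{\alpha_s\beta_r}\le(k+1)!
\]
for suitable positive numbers $\alpha_s$ and~$\beta_r$.
\end{lemma}

\begin{proof}
Let $K:=(k+1)!$; we may assume $m\ge k+1$. We color each choice of rows
$s<s'$ and columns $r<r'$ according to whether the ratio
$L_{sr}L_{s'r'}/(L_{sr'}L_{s'r})$ is larger than $K$, smaller than $1/K$,
or in $[1/K,K]$. We take a monochromatic $m\times m$ submatrix.

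Suppose that it has the first color, and expand the determinant of one of
its $(k+1)\times(k+1)$ submatrices. Exchanging an inverted pair in a
permutation multiplies the corresponding product of entries by more
than~$K$. So the diagonal product is more than $K$ times larger than each
of the other $K-1$ products. Hence the determinant is nonzero, which
contradicts the bound on the rank. The second color is excluded in the
same way, after reversing the order of the columns.

So the submatrix has the third color. If $s_0$ and $r_0$ are its first
row and column, then $\alpha_s:=L_{sr_0}$ and
$\beta_r:=L_{s_0r}/L_{s_0r_0}$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Let $t:=d+2$, and suppose that $x\mapsto E_x$ is a representation of
$[N]^t$ by ellipsoids in~$\R^d$. We write $h_x,w_x,M_x,G_x$ for the
objects associated with~$E_x$. We will pass to a subgrid several times.
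The number of these steps and all the constants involved depend only
on~$d$. So at every step we may assume that the current grid is as large
as needed, provided that $N$ is sufficiently large in terms of~$d$.

\heading{Loose and tight directions. }
Let $3E$ denote the ellipsoid $E$ enlarged three times about its center.
Its support function is $h_E+2w_E$.

For $i\in[t]$, consider the pairs of grid points $x,y$ with $x_i=y_i$ and
$x_j<y_j$ for all $j\ne i$. We color such a pair according to whether
$3E_x\subseteq E_y$. We apply the product Ramsey theorem once for each
$i$, with $k_i=1$ and $k_j=2$ for $j\ne i$. This gives a subgrid
$[N_1]^t$ in which every direction $i$ is either \emph{loose}, meaning
that the inclusion holds for all these pairs, or \emph{tight}, meaning
that it holds for none of them. Since $t=d+2$, at least $d+1$ directions
are loose or at least two are tight.

\heading{The case of $d+1$ loose directions. }
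Say that the directions $1,\ldots,d+1$ are loose. We claim that for
$x,y\in[N_1-1]^{d+1}\times\{1\}$, we have $M_x\preceq M_y$ if and only if
$x\le y$. As the $M_x$ are forms on $\R^d$, this contradicts
Theorem~\ref{t:loewner}.

We already know that $x\le y$ implies $M_x\preceq M_y$. Conversely, let
$M_x\preceq M_y$. The ellipsoids $E_x$ and $E_y$ have a common point $z$,
since both contain~$E_\one$. For every $u$,
\[
h_x(u)\le u\cdot z+2w_x(u)\le h_y(u)+2w_y(u),
\]
and so $E_x\subseteq3E_y$. Given $i\le d+1$, let $y'$ be the top of the
layer $\Lambda_{i,y_i}$ in $[N_1]^t$. Since $i$ is loose,
$3E_y\subseteq E_{y'}$. Hence $x\le y'$, and in particular, $x_i\le y_i$.
This proves the claim.

\heading{The case of two tight directions. }
Say that the directions $1$ and $2$ are tight. We are going to rescale
the forms $G_x$ so that Proposition~\ref{p:approx} applies to them on a
subgrid.

First we pin the layers. Let $B$ and $T$ be the ellipsoids assigned to
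the bottom and to the top of $\Lambda_{1,s}$. Since $3B\not\subseteq T$,
there is a vector $u_s$ with $w_B(u_s)=1$ and
$h_T(u_s)<u_s\cdot c_B+3$. With $p_s:=c_B$, the pair $(p_s,u_s)$ pins
every ellipsoid between $B$ and $T$, and thus every $E_x$ with $x_1=s$.
In the same way we find pairs $(p'_r,u'_r)$ pinning every $E_x$ with
$x_2=r$. Let $\ell_s$ and $\ell'_r$ be the slack functions of these pins.
We keep the pins fixed when passing to further subgrids.

The matrices $L$ and $L'$ with entries $L_{sr}:=\ell_s(p'_r)$ and
$L'_{sr}:=\ell'_r(p_s)$ have rank at most $d+1$, since their entries are
values of affine functions at points of~$\R^d$. The entries are positive,
because for all $s$ and $r$ some ellipsoid is pinned by both $(p_s,u_s)$
and $(p'_r,u'_r)$. We apply Lemma~\ref{l:rank} to $L$, and then to the
corresponding submatrix of~$L'$. This yields a subgrid, and positive
numbers $\alpha_s$ and $\beta_r$, such that
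$L_{sr}/L'_{sr}\asymp\alpha_s/\beta_r$ on that subgrid. By
Lemma~\ref{l:two}, every point $x$ of the subgrid satisfies
\[
\nu_x:=\frac{w_x(u_{x_1})}{\alpha_{x_1}}
\asymp\frac{w_x(u'_{x_2})}{\beta_{x_2}}.
\]
We set $H_x:=G_x/\nu_x$.

Let $x<y$ differ in a single coordinate, and call $\lambda$
\emph{admissible} for $(x,y)$ if $H_y\succeq\lambda H_x$. This means that
$\lambda\nu_y/\nu_x$ is a multiplier for $(E_x,E_y)$, so admissible
numbers exist and are positive. We have $x_1=y_1$ or $x_2=y_2$. In either
case $E_x$ and $E_y$ share a pin, and Lemma~\ref{l:mult} shows that
$\lambda\nu_y/\nu_x\asymp\nu_y/\nu_x$. Hence there is $C=C(d)$ such that
\begin{equation}\label{e:bounded}
|\ln\lambda|\le C\qquad\text{for every admissible }\lambda.
\end{equation}

Next, we improve $C$ to the constant $\eta=\eta(t)$ of
Proposition~\ref{p:approx}. We fix an admissible $\lambda_{xy}$ for every
pair $x<y$ differing in a single coordinate, and we color the pair by
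$\lfloor(2/\eta)\ln\lambda_{xy}\rfloor$. By \eqref{e:bounded}, the number
of colors is bounded in terms of~$d$. We apply the product Ramsey theorem
once for each direction $j$, with $k_j=2$ and $k_i=1$ for $i\ne j$. We
obtain a subgrid $[m]^t$ with $m\ge\max(8t^4,1+2C/\eta)$, in which the
numbers $\ln\lambda_{xy}$ for all pairs in direction $j$ lie in one
interval $I_j$ of length~$\eta/2$.

Consider a line of this subgrid in direction~$j$. The product of the
$\lambda_{xy}$ over its $m-1$ pairs of consecutive points is admissible
for the two ends of the line. By \eqref{e:bounded}, the average of the
logarithms of these $m-1$ numbers has absolute value at most
$C/(m-1)\le\eta/2$. This average lies in $I_j$, and therefore
$I_j\subseteq[-\eta,\eta]$. So condition (a) of
Proposition~\ref{p:approx} holds.

It remains to check condition~(b). Let $T$ be the ellipsoid at the top of
$\Lambda_{i,s}$ and $B$ the one at the bottom of $\Lambda_{i,s+1}$. Since
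$B\not\subseteq T$, there are $u$ and $b$ with $h_T(u)<b<h_B(u)$. For
$x\in\Lambda_{i,s}$ we have $E_x\subseteq T$, and so $H_x(u,b)<0$. For
$x\in\Lambda_{i,s+1}$, the ellipsoid $E_x$ contains $B$, and it also
contains an ellipsoid of the layer $\Lambda_{i,s}$. Thus it has points
strictly on both sides of the hyperplane $u\cdot z=b$, and so
$H_x(u,b)>0$.

The $H_x$ are forms on $\R^{d+1}$. Hence Proposition~\ref{p:approx},
applied to $[8t^4]^t\subseteq[m]^t$, gives $t\le d+1$. This contradicts
$t=d+2$.
\end{proof}

\section{\boldmath Representing posets of dimension $d+1$}\label{s:constr}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
It suffices to represent $[n]^{d+1}$ for every~$n$. Let
$q_1,\ldots,q_{d+1}$ be affinely independent unit vectors in~$\R^d$. Let
$\beta_1,\ldots,\beta_{d+1}$ be the barycentric coordinates with respect
to them, that is, the affine functions with $\beta_i(q_i)=1$ and
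$\beta_i(q_j)=0$ for $j\ne i$. For $x\in[n]^{d+1}$ we put
\[
E_x:=\Bigl\{z\in\R^d:\ \|z\|^2-1-\eps\sum_{j=1}^{d+1}x_j\beta_j(z)^2\le0\Bigr\}.
\]
If $\eps>0$ is sufficiently small, then each of these quadratic
polynomials has a positive definite quadratic part, and so $E_x$ is an
ellipsoid containing the unit ball. Clearly, $x\le y$ implies
$E_x\subseteq E_y$.

Now suppose that $x_i>y_i$ for some $i$, and let
$z:=\bigl(1+\eps(y_i+\frac12)\bigr)^{1/2}q_i$. As $\eps\to0$ with $n$
fixed, we have $\beta_i(z)=1+O(\eps)$, and $\beta_j(z)=O(\eps)$ for
$j\ne i$. The values at $z$ of the polynomials defining $E_x$ and $E_y$
are thus
\[
\eps\bigl(y_i+\tfrac12-x_i\bigr)+O(\eps^2)
\qquad\text{and}\qquad
\tfrac12\eps+O(\eps^2),
\]
respectively. For small $\eps$ the first is negative and the second is
positive. Hence $z\in E_x\setminus E_y$, and $E_x\not\subseteq E_y$.
\end{proof}

\begin{thebibliography}{10}

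\bibitem{AS}
N.~Alon and E.\,R.~Scheinerman.
\newblock Degrees of freedom versus dimension for containment orders.
\newblock {\em Order}, 5:11--16, 1988.

\bibitem{CC}
T.~Craven and G.~Csordas.
\newblock A sufficient condition for strict total positivity of a matrix.
\newblock {\em Linear and Multilinear Algebra}, 45:19--34, 1998.

\bibitem{DM}
B.~Dushnik and E.\,W.~Miller.
\newblock Partially ordered sets.
\newblock {\em Amer. J. Math.}, 63:600--610, 1941.

\bibitem{FFT}
S.~Felsner, P.\,C.~Fishburn, and W.\,T.~Trotter.
\newblock Finite three dimensional partial orders which are not sphere
orders.
\newblock {\em Discrete Math.}, 201:101--132, 1999.

\bibitem{FT}
P.\,C.~Fishburn and W.\,T.~Trotter.
\newblock Geometric containment orders: a survey.
\newblock {\em Order}, 15:167--182, 1998/99.

\bibitem{GRS}
R.\,L.~Graham, B.\,L.~Rothschild, and J.\,H.~Spencer.
\newblock {\em Ramsey Theory}, 2nd edition.
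\newblock Wiley, New York, 1990.

\bibitem{PT}
I.~P\'olik and T.~Terlaky.
\newblock A survey of the S-lemma.
\newblock {\em SIAM Review}, 49:371--418, 2007.

\bibitem{SW}
E.\,R.~Scheinerman and J.\,C.~Wierman.
\newblock On circle containment orders.
\newblock {\em Order}, 4:315--318, 1988.

\bibitem{SSU}
J.\,B.~Sidney, S.\,J.~Sidney, and J.~Urrutia.
\newblock Circle orders, $n$-gon orders and the crossing number.
\newblock {\em Order}, 5:1--10, 1988.

\bibitem{U}
J.~Urrutia.
\newblock Partial orders and Euclidean geometry.
\newblock In I.~Rival, editor, {\em Algorithms and Order}, pages
387--434. Kluwer, Dordrecht, 1989.

\end{thebibliography}

\end{document}
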